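\documentclass{amsart}
\usepackage{amsmath, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\area}{\mathrm{Area}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title[Ancient solutions with finite total curvature]
{Ancient Solutions to the K\"ahler-Ricci Flow with Finite Total Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete noncompact ancient solution of the K\"ahler-Ricci
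flow with bounded geometry is a steady gradient soliton if its scalar
curvature is integrable at one time. The same conclusion holds for eternal
solutions with bounded geometry and finite width at one time. The dimension is
arbitrary, and no curvature sign, symmetry or asymptotic model is assumed. In
complex dimension one these statements reduce to the characterizations of the
cigar soliton by Daskalopoulos-Sesum and Chu.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Let $M$ be a connected noncompact complex manifold of complex dimension $n$.
We study {\em ancient} solutions of the K\"ahler-Ricci flow
\begin{equation}\label{eqn-krf}
\frac{\pa \omega}{\pa t} = -\Ric(\omega) \qquad \mbox{on} \,\, M \times (-\infty,T),
\qquad 0<T\le\infty .
\end{equation}
A solution with $T=\infty$ is called {\em eternal}. We write $g(t)$ for the
metric and $R$ for the trace of $\Ric$ with respect to $\omega$. On $M=\C$ the
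flow becomes $u_t=\Delta\log u$ after a rescaling of time.

Hamilton \cite{H2} proved that an eternal Ricci flow with bounded positive
curvature operator is a steady soliton, provided that $R$ attains its
space-time maximum. Cao \cite{Cao} obtained the K\"ahler version, with
bisectional curvature in place of the curvature operator. In the plane,
Daskalopoulos and Sesum \cite{DS} replaced the condition on the maximum by a
bound on the width of each time slice, and showed that the solution is the
cigar. Chu \cite{Chu} removed the width bound, and the compact case was
settled in \cite{DHS}. All these proofs use a Harnack inequality for the
curvature. Positivity of curvature is also central to the classification of
$\kappa$-solutions in real dimension three \cite{Br} and in the K\"ahler
setting \cite{LiY}.

From real dimension four on, the full curvature of an ancient solution need not
have a sign, and the Harnack inequality is not available. The purpose of this
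paper is to show that the theorems of \cite{DS} and \cite{Chu} nevertheless
extend to K\"ahler solutions of every dimension.

In all that follows $g(t)$ is complete, and its curvature is bounded on compact
time intervals. We also require {\em bounded geometry} along one sequence of
times: there are $K,\kappa>0$ and $\tau_i\to\infty$ such that
\begin{equation}\label{eqn-bg}
|\Rm|(x)\le K, \qquad \vol\, B(x,1)\ge\kappa, \qquad \forall x\in M,
\quad \mbox{at the times}\,\, t=-\tau_i .
\end{equation}
This is a condition at the unit scale only, and the cigar satisfies it. Our
main result is the following.

\begin{thm}\label{thm-ancient}
Let $g(t)$ be an ancient solution of \eqref{eqn-krf} which satisfies
\eqref{eqn-bg} and
\begin{equation}\label{eqn-ftc}
\int_M R\, dV<\infty \qquad \mbox{at}\,\, t=0 .
\end{equation}
Then $g(t)$ is a steady gradient K\"ahler-Ricci soliton. That is, there is a
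function $f$ with bounded gradient such that
\begin{equation}\label{eqn-sol}
R_{j\bar k}=\D_j\D_{\bar k}f, \qquad \D_j\D_k f=0 \qquad \mbox{at}\,\, t=0,
\end{equation}
and $g(t)$ is the pullback of $g(0)$ by the flow of $-\frac12\D f$.
\end{thm}

Ricci-flat metrics are included, with $f$ constant. The width of a surface was
introduced in \cite{DH}. In any dimension we set
$$w(g)=\inf_F\, \limsup_{a\to\infty}\, \area\{F=a\},$$
where $F:M\to[0,\infty)$ ranges over smooth proper functions and $\area$ is the
$(2n-1)$-dimensional Hausdorff measure. The definition in \cite{DH,DS} takes
the supremum over all levels, so finiteness in that sense implies finiteness in
ours.

\begin{thm}\label{thm-eternal}
Let $g(t)$ be an eternal solution of \eqref{eqn-krf} which satisfies
\eqref{eqn-bg} and $w(g(0))<\infty$. Then \eqref{eqn-ftc} holds, and $g(t)$ is
a steady gradient K\"ahler-Ricci soliton.
\end{thm}

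The two hypotheses turn out to be equivalent, and we obtain a gap theorem.

\begin{cor}\label{cor-gap}
For an ancient solution of \eqref{eqn-krf} which satisfies \eqref{eqn-bg} and is
not Ricci-flat, the following are equivalent:
\begin{enumerate}[(a)]
\item the total curvature \eqref{eqn-ftc} is finite;
\item the solution extends to an eternal one, and $w(g(0))<\infty$;
\item the solution is a steady gradient K\"ahler-Ricci soliton of finite width.
\end{enumerate}
These conditions imply $\vol\, B(x,r)\le C\,r$ for all $x\in M$ and $r\ge1$.
Hence an ancient solution with \eqref{eqn-bg}, integrable scalar curvature and
faster than linear volume growth is Ricci-flat.
\end{cor}

Integrability of $R$ has been studied for metrics that are already known to be
steady solitons; see Deruelle \cite{De}, Catino, Mastrolia and Monticelli
\cite{CMM}, Chan \cite{Chan} and Hsiao \cite{Hs}. Here the soliton equation is
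the conclusion. A different rigidity theorem for ancient solutions without a
curvature sign, under a condition on the entropy at infinity, is due to Zhang
\cite{Zh}.

\smallskip

\noindent{\bf Remarks:}
\begin{enumerate}[(i)]
\item For a nonflat solution with $n=1$, both \eqref{eqn-bg} and
\eqref{eqn-ftc} hold automatically. The first follows from the Harnack
inequality and the injectivity radius bound for open surfaces of positive
curvature. The second is the Cohn-Vossen inequality. Theorem \ref{thm-ancient}
then says that the solution is the cigar.

\item For $n\ge2$ there are many more solutions. Sch\"afer \cite{Sch}
constructed asymptotically cylindrical steady solitons on equivariant crepant
resolutions of $(\C\times D)/\mathbb Z_m$, with $D$ a compact Calabi-Yau
manifold. They satisfy the hypotheses of both theorems.

\item By \cite{Chan}, a steady gradient K\"ahler-Ricci soliton with $\Ric\ge0$
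and $0<\int R\,dV<\infty$ is a quotient of the product of the cigar with a
Ricci-flat manifold. Theorem \ref{thm-ancient} extends this description to
ancient solutions satisfying \eqref{eqn-bg}. Chan's theorem also shows that
Sch\"afer's solitons on the resolution of $(\C\times T^2)/\pm1$, which contains
rational curves, have Ricci curvature of both signs. So no positivity is hidden
in our hypotheses.

\item The product of the cigar with a shrinking round $\C\mathbb P^1$ is an
ancient solution of finite width which satisfies \eqref{eqn-bg} and
$\int_{B(x,r)}R\,dV=O(r)$. It is not a steady soliton. Thus \eqref{eqn-ftc}
cannot be relaxed to linear growth, and ``eternal'' cannot be replaced by
``ancient'' in Theorem \ref{thm-eternal}. We do not know whether growth $o(r)$
suffices, or whether \eqref{eqn-bg} can be omitted.
\end{enumerate}

\smallskip

Two facts take the place of the Harnack inequality. The first is that
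integrals of closed forms against powers of $\omega(t)$ are polynomials in $t$,
and a polynomial that is bounded on a long interval is almost constant. Applied
to the total curvature, this produces a global Ricci potential $f$ whose flux
through each level set is bounded. The second is that the $L^2$ norm of
$\D_j\D_kf$ does not increase, whatever the curvature. We localize this
monotonicity to the region $|f|\lesssim\sqrt\tau$ for a time $\tau$. The flux
bound leaves only an energy of order $\sqrt\tau$ to be dissipated there, and
this forces $\D_j\D_kf=0$ as $\tau\to\infty$.

\section{A priori estimates}\label{sec-est}

We write $\omega=i\,g_{j\bar k}\,dz^j\wedge d\bar z^k$ and $dV=\omega^n/n!$, and
we set
$$\Delta f=g^{j\bar k}f_{j\bar k},\qquad |\pa f|^2=g^{j\bar k}f_jf_{\bar k},
\qquad R=g^{j\bar k}R_{j\bar k}.$$
Each of these is one half of its Riemannian counterpart. Integrals are over $M$
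with respect to $dV$, unless otherwise indicated. Along the flow
\begin{equation}\label{eqn-evol}
\pa_t\, dV=-R\,dV,\qquad \pa_t\Ric=\ddb R,\qquad \pa_tR=\Delta R+|\Ric|^2 .
\end{equation}
For real $(1,1)$-forms $\alpha,\beta$ and $n\ge2$ we have
\begin{equation}\label{eqn-wedge}
\alpha\wedge\beta\wedge\frac{\omega^{n-2}}{(n-2)!}
=\big(\tr\alpha\;\tr\beta-\langle\alpha,\beta\rangle\big)\,dV ,
\end{equation}
and for $n=1$ the right hand side vanishes.

We shall use the following standard facts. A complete ancient solution has
$R\ge0$ \cite{Chen}. On a compact time interval all derivatives of the
curvature are bounded \cite{Shi} and the metrics are uniformly equivalent. By
\eqref{eqn-bg} and \cite{CGT}, every time slice therefore has positive
injectivity radius. Fix $x_0\in M$. There are compactly supported smooth
functions $0\le\psi_j\le1$, equal to $1$ on $B_{g(0)}(x_0,j)$, whose first two
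derivatives are bounded independently of $j$ on each compact time interval.
For these cutoff functions, and for the facts on the heat kernel used below,
see \cite[Chapter 26]{CC}.

We start with the total curvature $\Phi(t)=\int R(\cdot,t)$.

\begin{lem}\label{lem-poly}
Assume \eqref{eqn-ftc}. Then $R(\cdot,t)\in L^1$ and $\Ric(\cdot,t)\in L^2$ for
all $t\le0$. On $(-\infty,0]$ the function $\Phi$ is a polynomial, and
\begin{equation}\label{eqn-dphi}
\Phi'(t)=\int \big(|\Ric|^2-R^2\big).
\end{equation}
\end{lem}

\begin{proof}
Fix a compact interval $J=[-\tau,0]$; the constants may depend on it. The heat
kernel $G$ of $\pa_t-\Delta$ satisfies
$$c\le\int G(x,t;y,\sigma)\,dV_t(x)\le1,\qquad \sigma<t \,\,\mbox{in}\,\, J,$$
with $c>0$. We represent the bounded function $R(\cdot,0)$ by Duhamel's formula
for the last equation in \eqref{eqn-evol}, and integrate over $M$. This gives
$$\Phi(0)\ge c\,\Phi(t)+c\int_t^0\!\!\int|\Ric|^2\,d\sigma,\qquad t\in J.$$
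The bounded function $|\Ric|^2$ satisfies
$(\pa_t-\Delta)|\Ric|^2\le C|\Ric|^2$. Its integral at one time is therefore
controlled by its integral at any earlier time in $J$. As $\tau$ is arbitrary,
$\int R$ and $\int|\Ric|^2$ are locally bounded on $(-\infty,0]$.

It follows that $I_k(t)=\int_M\Ric^k\wedge\omega^{n-k}$ converges absolutely for
$1\le k\le n$. By \eqref{eqn-evol} and Stokes' theorem,
\begin{equation*}
\begin{split}
\frac d{dt}\int_M\psi_j\,\Ric^k\wedge\omega^{n-k}
&=k\int_M R\;\ddb\psi_j\wedge\Ric^{k-1}\wedge\omega^{n-k}\\
&\quad-(n-k)\int_M\psi_j\,\Ric^{k+1}\wedge\omega^{n-k-1}.
\end{split}
\end{equation*}
Integrate in time and let $j\to\infty$. The first term on the right disappears
by dominated convergence. Hence $I_n$ is constant and $I_k'=-(n-k)I_{k+1}$ for
$k<n$. So $\Phi=I_1/(n-1)!$ is a polynomial, and \eqref{eqn-dphi} follows from
\eqref{eqn-wedge}.
\end{proof}

We say that a smooth function $f$ on a domain $\Omega$ has {\em flux at most
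$A$} if
\begin{equation}\label{eqn-flux}
\int_\Omega\chi(f)\,|\pa f|^2\le A\int_\R\chi(a)\,da
\qquad\mbox{for every continuous}\,\,\chi\ge0 .
\end{equation}
By the coarea formula, this is a bound for the integral of $|\D f|$ over almost
every level set. The property is unchanged when a constant is added to $f$. By
Fatou's lemma it passes to locally smooth limits. The next lemma uses the
truncation argument familiar from elliptic equations with $L^1$ data.

\begin{lem}\label{lem-grad}
Suppose that $|\Rm|\le K$ and that all unit balls have volume at least
$\kappa$. If $f$ has flux at most $A$ and $|\Delta f|\le B$ on $B(x,1)$, then
$$|\pa f|^2(x)\le\Lambda(n,K,\kappa,A,B).$$
\end{lem}

\begin{proof}
There is a harmonic coordinate ball $U\subset B(x,1)$ about $x$ whose radius,
and on which the $C^{1,\alpha}$ norm and ellipticity of the metric, are
controlled by $n,K,\kappa$. Subtract a constant so that $0$ is a median of $f$
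on $U$. The functions $v_\pm=(1+f^\pm)^{1/4}-1$ each vanish on at least half of
$U$, and
$$\int_U|\pa v_\pm|^2\le\int_U(1+|f|)^{-3/2}|\pa f|^2\le4A .$$
The Poincar\'e inequality bounds $v_\pm$ in $L^2(U)$, so $\int_U|f|^{1/2}\le C$.
The local maximum principle \cite[Theorem 9.20]{GT}, which holds for every
positive exponent, bounds $|f|$ on a smaller ball. The interior $W^{2,p}$
estimate then bounds the gradient at $x$.
\end{proof}

If the lemma applies at every point, and all derivatives of $\Rm$ and of
$\Delta f$ are bounded, then the Schauder estimates bound all derivatives of $f$
of positive order.

The following integration by parts is classical for harmonic functions of
finite energy; see \cite{LiP}. Bounded flux and bounded gradient are enough.

\begin{lem}\label{lem-stokes}
On a complete K\"ahler manifold, let $f$ have bounded gradient, finite flux and
$\Delta f\in L^2$. Then $\ddb f\in L^2$, and every smooth closed real
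$(1,1)$-form $\beta\in L^2$ satisfies
\begin{equation}\label{eqn-stokes}
\int\langle\ddb f,\beta\rangle=\int\Delta f\;\tr\beta .
\end{equation}
In particular $\int|\ddb f|^2=\int(\Delta f)^2$.
\end{lem}

\begin{proof}
Let $0\le\xi\le1$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.
Set $\zeta_r=\xi(f/r)\,\xi(d(x_0,\cdot)/r)$. Then $\zeta_r$ has compact support
in $\{|f|\le2r\}$ and $|\pa\zeta_r|\le C/r$. So \eqref{eqn-flux} gives
$\int|\pa\zeta_r|^2|\pa f|^2\le C/r$. For any smooth closed real $(1,1)$-form
$\beta$, Stokes' theorem and \eqref{eqn-wedge} yield
$$\Big|\int\zeta_r^2\big(\Delta f\,\tr\beta-\langle\ddb f,\beta\rangle\big)\Big|
\le C\int\zeta_r|\pa\zeta_r||\pa f||\beta|
\le\frac C{\sqrt r}\,\|\zeta_r\beta\|_{L^2}.$$
The choice $\beta=\ddb f$ shows that $\|\zeta_r\,\ddb f\|_{L^2}$ stays bounded
as $r\to\infty$. Hence $\ddb f\in L^2$, and \eqref{eqn-stokes} follows in the
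limit.
\end{proof}

We come to the main estimate. For a real function $f$, let
$$X^j=g^{j\bar k}f_{\bar k},\qquad P=\bar\pa X,\qquad\mbox{so that}\quad
|P|=|\D_j\D_kf| .$$
For $n=1$ the tensor $P$ is the trace-free Hessian used in \cite{H1} and
\cite{DS}. Its $L^2$ norm is also a standard quantity for the flow on Fano
manifolds; see \cite{PS}.

\begin{prop}\label{prop-main}
Let $g(t)$, $t\in[t_1,t_2]$, be a complete K\"ahler-Ricci flow with $R\ge0$ whose
curvature is bounded together with all its derivatives. Let $f$ satisfy
$$f_t=\Delta f,\qquad |f_t|\le R,$$
and have bounded space derivatives of every positive order. Suppose that at time
$t_1$ it has flux at most $A$ and $|\pa f|^2\le\Lambda$. For
$0<\epsilon\le1/4$ set
$$\zeta=e^{-\epsilon\sqrt{1+f^2}},\qquad\lambda=8\Lambda\epsilon^2,\qquad
E(t)=\int\zeta^2|\pa f|^2,\qquad D(t)=\int\zeta^2|P|^2 .$$
Then $E(t_1)\le A/\epsilon$, and for $t_1\le t'\le t\le t_2$ we have
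\begin{equation}\label{eqn-E}
e^{-\lambda t}E(t)+\frac12\int_{t_1}^te^{-\lambda\sigma}
\int\zeta^2\big(|P|^2+R\,|\pa f|^2\big)\,d\sigma\le e^{-\lambda t_1}E(t_1),
\end{equation}
\begin{equation}\label{eqn-D}
e^{-\lambda t}D(t)\le e^{-\lambda t'}D(t').
\end{equation}
\end{prop}

\begin{proof}
The bound on $E(t_1)$ is \eqref{eqn-flux} with $\chi(a)=e^{-2\epsilon|a|}$. The
Bochner formula along the flow reads
\begin{equation}\label{eqn-bochner}
(\pa_t-\Delta)|\pa f|^2=-|P|^2-|\ddb f|^2 .
\end{equation}
By the maximum principle, $|\pa f|^2\le\Lambda$ on $[t_1,t_2]$.

The function $f$ need not be proper, so we insert the usual Gaussian weight. Let
$\rho$ be the $g(t_1)$-distance from a fixed point. For $L>0$ set
$$h=\frac{\big((\rho-L)^+\big)^2}{b\,(t_2+1-t)},\qquad
b=16\sup|\pa\rho|^2_{g(t)},\qquad\varphi=\zeta\,e^{-h},$$
where the supremum is over space and time. Then $4|\pa h|^2\le h_t$, and
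therefore
\begin{equation}\label{eqn-weight}
4|\pa\varphi|^2+2\varphi\varphi_t
\le\big(8\Lambda\epsilon^2+8|\pa h|^2+2\epsilon R-2h_t\big)\varphi^2
\le\Big(\lambda+\frac R2\Big)\varphi^2 .
\end{equation}
Volumes of balls grow at most exponentially. This justifies the
differentiations and integrations by parts below.

Since $\big|\pa|\pa f|^2\big|\le(|P|+|\ddb f|)\,|\pa f|$, we have
$$\int\varphi^2\Delta|\pa f|^2\le\frac12\int\varphi^2\big(|P|^2+|\ddb f|^2\big)
+4\int|\pa\varphi|^2|\pa f|^2 .$$
Together with \eqref{eqn-evol}, \eqref{eqn-bochner} and \eqref{eqn-weight}, this
gives
\begin{equation}\label{eqn-E2}
\frac d{dt}\int\varphi^2|\pa f|^2
+\frac12\int\varphi^2\big(|P|^2+R\,|\pa f|^2\big)
\le\lambda\int\varphi^2|\pa f|^2 .
\end{equation}

Next let $Y^j=g^{l\bar k}\D_lP^j_{\bar k}$ be the divergence of $P$. We compute
in a unitary frame, where $P^j_{\bar k}=\D_{\bar j}\D_{\bar k}f$. Commuting
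derivatives, we find
$$Y^j=\D_k\D_{\bar j}f_{\bar k}=\D_{\bar j}\Delta f+R_{k\bar j}f_{\bar k}
=(\pa_tX)^j .$$
The operator $\bar\pa$ does not depend on time, so $\pa_tP=\bar\pa Y$.

The norm of $P$ involves the metric once and its inverse once. If the frame
diagonalizes $\Ric$, with eigenvalues $\mu_j$, then the variation of the metric
contributes
$$\sum_{j,k}(\mu_k-\mu_j)\,|\D_{\bar j}\D_{\bar k}f|^2$$
to $\pa_t|P|^2$. This sum is zero, because the Hessian is symmetric. Hence
$\pa_t|P|^2=2\,\re\langle\bar\pa Y,P\rangle$, with no curvature term.
Integration by parts gives
$$\int\varphi^2\,\pa_t|P|^2\le-2\int\varphi^2|Y|^2
+4\int\varphi\,|\pa\varphi||Y||P|\le2\int|\pa\varphi|^2|P|^2 .$$
Using \eqref{eqn-evol} and \eqref{eqn-weight} once more, we obtain
\begin{equation}\label{eqn-D2}
\frac d{dt}\int\varphi^2|P|^2
\le\int\big(2|\pa\varphi|^2+2\varphi\varphi_t-R\varphi^2\big)|P|^2
\le\lambda\int\varphi^2|P|^2 .
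\end{equation}
Multiply \eqref{eqn-E2} and \eqref{eqn-D2} by $e^{-\lambda t}$ and integrate in
time. As $L\to\infty$ the weight $\varphi$ increases to $\zeta$, so
\eqref{eqn-E} and \eqref{eqn-D} follow by monotone convergence.
\end{proof}

\section{Proof of Theorem \ref{thm-ancient}}\label{sec-ancient}

In the plane, $-\log u$ is a potential for the curvature. In higher dimensions
even the exactness of the Ricci form has to be proved. As in Mok, Siu and Yau
\cite{MSY}, we first solve the traced equation $\Delta f=R$. They use
nonnegative bisectional curvature to remove the trace-free error. We use instead
that the solution is ancient.

\begin{prop}\label{prop-pot}
Under the hypotheses of Theorem \ref{thm-ancient}, the total curvature $\Phi$ is
constant for $t\le0$. At each such time there is a function $f$, with flux at
most $\Phi$ and bounded derivatives of every positive order, such that
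$$\Ric=\ddb f .$$
At the times $-\tau_i$ it satisfies $|\pa f|^2\le\Lambda$, with $\Lambda$
independent of $i$.
\end{prop}

\begin{proof}
Fix $t\le0$ and an exhaustion of $M$ by smooth bounded domains $\Omega_k$. Solve
$$\Delta f_k=R\quad\mbox{in}\,\,\Omega_k,\qquad
f_k=0\quad\mbox{on}\,\,\pa\Omega_k .$$
Then $f_k\le0$. Given a continuous $\chi\ge0$, put $\Xi(a)=\int_a^0\chi$.
Integration by parts gives
$$\int_{\Omega_k}\chi(f_k)|\pa f_k|^2=\int_{\Omega_k}\Xi(f_k)\,R
\le\Phi(t)\int_\R\chi .$$
So $f_k$ has flux at most $\Phi(t)$. By Lemma \ref{lem-grad}, a subsequence of
$f_k-f_k(x_0)$ converges locally smoothly to a solution of $\Delta f=R$. The
limit has flux at most $\Phi(t)$ and bounded derivatives of every positive order.

The form $\eta=\Ric-\ddb f$ is closed and trace-free. It belongs to $L^2$ by
Lemmas \ref{lem-poly} and \ref{lem-stokes}. By \eqref{eqn-stokes} it is
orthogonal to $\ddb f$, and $\int|\ddb f|^2=\int R^2$. Thus \eqref{eqn-dphi}
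becomes
$$\Phi'(t)=\int|\eta|^2\ge0 .$$
This holds for every $t\le0$, so $0\le\Phi(t)\le\Phi(0)$ on a half line. Since
$\Phi$ is a polynomial, it is constant, and $\eta=0$ at every time. The last
assertion now follows from Lemma \ref{lem-grad} and \eqref{eqn-bg}.
\end{proof}

We can now prove the theorem. Let $\tau=\tau_i\ge16$. Take the potential given
by Proposition \ref{prop-pot} at time $-\tau$, and extend it to $[-\tau,0]$ by
$$f^\tau(\cdot,t)=f^\tau(\cdot,-\tau)+\int_{-\tau}^tR(\cdot,\sigma)\,d\sigma .$$
Add a constant so that $f^\tau(x_0,0)=0$. By \eqref{eqn-evol} we have
$\ddb f^\tau=\Ric$ on the whole interval, and consequently
$$\pa_tf^\tau=R=\Delta f^\tau .$$

Apply Proposition \ref{prop-main} on $[-\tau,0]$ with $A=\Phi$ and
$\epsilon=\tau^{-1/2}$, so that $\lambda\tau=8\Lambda$. Using first
\eqref{eqn-D} and then \eqref{eqn-E}, we get
$$\tau\,D(0)\le\int_{-\tau}^0e^{-\lambda\sigma}D(\sigma)\,d\sigma
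\le2\,e^{8\Lambda}E(-\tau)\le2\,e^{8\Lambda}\,\Phi\,\sqrt\tau .$$
In other words, at time $0$,
\begin{equation}\label{eqn-small}
\int\zeta^2\,|\D_j\D_kf^\tau|^2\le\frac{2\,e^{8\Lambda}\,\Phi}{\sqrt\tau}.
\end{equation}

The functions $f^\tau(\cdot,0)$ vanish at $x_0$, and they satisfy
$|\pa f^\tau|^2\le\Lambda$ and $\ddb f^\tau=\Ric$. Hence $\zeta\to1$ locally
uniformly as $\tau=\tau_i\to\infty$, and a subsequence of $f^\tau(\cdot,0)$
converges locally smoothly to a function $f$ with bounded gradient. By
\eqref{eqn-small}, $f$ satisfies \eqref{eqn-sol}.

The vector field $-\frac12\D f$ is complete and real holomorphic. Pulling back
$g(0)$ by its flow gives a complete solution of \eqref{eqn-krf} with bounded
curvature, which agrees with $g(t)$ at $t=0$. Complete Ricci flows of bounded
curvature are determined by one time slice, both forward \cite{CZ} and backward
\cite{Ko} in time. So the two solutions coincide. \qed

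\section{Proof of Theorem \ref{thm-eternal}}\label{sec-eternal}

We shall show that each end of $M$ is a tube which, far out, is locally close to
a Ricci-flat cylinder, and that such a tube has finite total curvature. The
cylinders come from the following splitting result. This is the only place
where existence for all positive times is used.

\begin{prop}\label{prop-split}
Let $(Z,g(t))$ be a complete connected eternal K\"ahler-Ricci flow, with bounded
curvature on compact time intervals. Suppose that $(Z,g(0))$ carries a
nonconstant harmonic function $s$ with finite flux and bounded derivatives of
every positive order. Then $\Ric=0$ and $\D^2s=0$ at $t=0$.
\end{prop}

\begin{proof}
Lemma \ref{lem-stokes} gives $\ddb s=0$. This condition does not involve the
metric, so $s$ is a time-independent solution of the heat equation. Apply
Proposition \ref{prop-main} to $f=s$ on $[0,\epsilon^{-2}]$. With constants
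independent of $\epsilon$, we obtain
\begin{equation}\label{eqn-Ebd}
0\le E(t)\le C/\epsilon\qquad\mbox{for}\,\,0\le t\le\epsilon^{-2}.
\end{equation}

We claim that $E$ is a polynomial of degree at most $n-1$. The form
$\alpha=\zeta^2\,i\pa s\wedge\bar\pa s$ is integrable and independent of time.
It is closed, because $s$ is pluriharmonic and $\zeta$ is a function of $s$. By
\eqref{eqn-evol},
$$\omega(t)=\omega(0)-t\,\Ric(0)-\ddb\int_0^t(t-\sigma)\,R(\cdot,\sigma)\,d\sigma .$$
Hence $\omega(t)^{n-1}=(\omega(0)-t\,\Ric(0))^{n-1}+d\gamma$, where $\gamma$ and
$d\gamma$ are bounded. Stokes' theorem, applied with cutoff functions of bounded
gradient, gives $\int_Z\alpha\wedge d\gamma=0$. Therefore
$$(n-1)!\,E(t)=\int_Z\alpha\wedge\omega(t)^{n-1}
=\int_Z\alpha\wedge\big(\omega(0)-t\,\Ric(0)\big)^{n-1},$$
which proves the claim.

All norms on the polynomials of degree at most $n-1$ are equivalent. After
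rescaling the interval to unit length, \eqref{eqn-Ebd} thus implies
$|E'|\le C\epsilon$ on $[0,\epsilon^{-2}]$. Now \eqref{eqn-E} on $[0,1]$ yields
$$\frac{e^{-\lambda}}2\int_0^1\!\!\int_Z\zeta^2\big(|P|^2+R\,|\pa s|^2\big)\,dt
\le E(0)-E(1)+\lambda E(1)\le C\epsilon .$$
Letting $\epsilon\to0$, we find $\D^2s=0$ and $R\,|\pa s|^2=0$ for $0\le t\le1$.
The gradient of $s$ is parallel and nonzero, so $R=0$ on this interval. Then
$\Ric=0$ by \eqref{eqn-evol}.
\end{proof}

For the rest of this section we assume the hypotheses of Theorem
\ref{thm-eternal} and work with the metric $g(0)$. Choose a smooth proper
function $F:M\to[0,\infty)$ and constants $W>0$, $a_0$ with
\begin{equation}\label{eqn-W}
\area\{F=a\}\le W\qquad\mbox{for all}\,\,a\ge a_0 .
\end{equation}

We first note that $M$ has finitely many ends. Suppose that the complement of a
compact set has $k$ distinct unbounded components, and let $a$ be large. In each
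component, move a ball of fixed small radius from $\{F<a\}$ to $\{F>a\}$ along a
ray. At some position it is bisected by $\{F=a\}$. By the relative isoperimetric
inequality, this ball contains area at least $c$ of the level set, where $c>0$
depends only on the bounds for the curvature and the injectivity radius. Hence
$k\le W/c$.

Fix a compact smooth domain $\Omega$ such that every unbounded component of
$M\setminus\Omega$ contains exactly one end, and let $U$ be such a component. It
suffices to prove that $\int_UR<\infty$.

\begin{lem}\label{lem-s}
There is a function $s$ on $M$ which is harmonic outside $\Omega$, has flux at
most $1$ and has bounded derivatives of every positive order. Moreover, $s$ can
be chosen so that, for some points $x_i\in U$,
$$|\D s|(x_i)\ge2/W,\qquad|s(x_i)|\to\infty .$$
\end{lem}

\begin{proof}
Let $\rho,\rho_k\ge0$ be smooth, compactly supported and of integral one. Take
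$\rho$ supported in $\Omega$, and $\rho_k$ supported in $U$ with supports going
to infinity. Let $\Omega_k$ be an exhaustion by connected smooth bounded domains
containing $\Omega$ and the support of $\rho_k$. Solve $\Delta s_k=\rho-\rho_k$
in $\Omega_k$ with zero Neumann data. For an integrable continuous $\chi\ge0$
and $\Xi(a)=\int_a^\infty\chi$, we have
$$\int_{\Omega_k}\chi(s_k)|\pa s_k|^2=\int_{\Omega_k}\Xi(s_k)(\rho-\rho_k)
\le\int_\R\chi .$$
By Lemma \ref{lem-grad}, a subsequence of $s_k-s_k(x_0)$ converges to a function
$s$ with the first three properties.

Integrating the equation for $s_k$ over $U\cap\Omega_k$ and passing to the
limit, we get $\int_{\pa U}\pa_\nu s=2$, where $\nu$ points into $U$. The normal
derivative of $s$ has the same integral over $U\cap\{F=a\}$ for every large
regular value $a$. By \eqref{eqn-W} there are points $x_i\to\infty$ in $U$ with
$|\D s|(x_i)\ge2/W$. Since $\D^2s$ is bounded, each ball $B(x_i,1)$ carries a
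definite amount of $\int|\pa s|^2$. If $s(x_i)$ had a bounded subsequence,
infinitely many disjoint such balls would lie in one set $\{|s|\le C\}$. This
contradicts \eqref{eqn-flux}.
\end{proof}

\begin{lem}\label{lem-neck}
Let $y_i\to\infty$ in $M$ with $|\D s|(y_i)\ge\delta>0$. Along a subsequence,
$(M,g(0),y_i)$ converges smoothly to a Ricci-flat K\"ahler cylinder
$(\R\times N,dr^2+g_N)$, and $s-s(y_i)$ converges to $\mu r$ for a constant
$\mu\ge\delta$. The manifold $N$ is compact and connected, and
$$c\le\vol\,N\le8W,\qquad\mathrm{diam}\,N\le C,$$
with $c,C>0$ independent of $\delta$ and of the sequence.
\end{lem}

\begin{proof}
By Hamilton's compactness theorem \cite{H3}, the flows based at $(y_i,0)$
subconverge to a complete eternal K\"ahler-Ricci flow $Z$. The functions
$s-s(y_i)$ subconverge to a nonconstant harmonic function with flux at most $1$
and bounded derivatives. Proposition \ref{prop-split} gives the splitting. The
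flux bound shows that $\vol\,N<\infty$. Unit balls of $Z$, and hence of $N$,
have volume bounded from below. So $N$ is compact, $\vol\,N\ge c$, and the
diameter of $N$ is bounded in terms of its volume.

Suppose that $\vol\,N>8W$. Fix an integer $L$. For large $i$, regard
$Q=[0,L]\times N$ as a subset of $M$, on which $F>a_0$. We measure volumes and
areas in the product metric. The level sets of $F$ in $Q$ have area at most
$2W$, and in particular zero volume. So one of them, $S=\{F=a\}\cap Q$, bisects
$Q$.

Let $N_0$, $N_-$ and $N_+$ consist of those $y\in N$ for which the segment
$[0,L]\times\{y\}$ meets $S$, lies in $\{F<a\}$, or lies in $\{F>a\}$,
respectively. Projection to $N$ does not increase area, so
$\vol\,N_0\le2W<\frac14\vol\,N$. Since $S$ bisects $Q$, we also have
$\vol\,N_\pm\le\frac12\vol\,N$. Therefore $\vol\,N_\pm\ge\frac14\vol\,N$. The
relative isoperimetric inequality in each of the $L$ pieces $(j,j+1)\times N$
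now gives $2W\ge\area\,S\ge c(N)\,L$. This is false for large $L$.
\end{proof}

\begin{lem}\label{lem-tube}
After possibly changing the sign of $s$, there is a closed set
$\mathcal T\subset U$, with $U\setminus\mathcal T$ bounded, and a diffeomorphism
$\mathcal T\cong[a_1,\infty)\times\Sigma$ under which $s$ is the first
coordinate. Here $\Sigma$ is compact and connected, and
$\inf_{\mathcal T}|\D s|>0$.
\end{lem}

\begin{proof}
Let $\Sigma_y$ denote the component of the level set of $s$ through $y$. Lemma
\ref{lem-neck} and an argument by contradiction give a constant $C_0\ge1$ with
the following property. For every $\delta>0$ there is a compact set
$K_\delta\supset\Omega$ such that, if $y\notin K_\delta$ and
$|\D s|(y)\ge\delta$, then $\Sigma_y$ is a smooth compact hypersurface on which
$|\D s|\ge\frac12|\D s|(y)$, and
\begin{equation}\label{eqn-C0}
C_0^{-1}\,|\D s|(y)\le\int_{\Sigma_y}|\D s|\le C_0\,|\D s|(y).
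\end{equation}

Take $\delta=1/(C_0^2W)$. By Lemma \ref{lem-s} we may assume that some $x\in U$
satisfies $|\D s|(x)\ge2/W$ and $a_1:=s(x)>\max_{K_\delta}|s|$. Move
$\Sigma=\Sigma_x$ forward by the flow of $\D s/|\D s|^2$. Since $s$ increases,
the images never meet $K_\delta$.

As long as $|\D s|\ge\delta$ on the images, each of them is some $\Sigma_y$. The
integral of $|\D s|$ over them is constant, because $s$ is harmonic. Applying
\eqref{eqn-C0} at $x$ and at $y$, we obtain
$$|\D s|(y)\ge C_0^{-2}\,|\D s|(x)\ge2\delta$$
at every point $y$ of every image. By continuity and completeness, the motion
continues for all time. It sweeps out a closed tube $\mathcal T\subset U$ with
compact boundary $\Sigma$. As $U$ has only one end, $U\setminus\mathcal T$ is
bounded.
\end{proof}

Lemma \ref{lem-neck} applies to every sequence that diverges in $\mathcal T$,
and the cross sections $N$ of the limits are diffeomorphic to $\Sigma$. In
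particular, the level sets of $s$ in $\mathcal T$ have bounded area. We have no
rate of convergence to the cylinders, so we estimate the total curvature through
the canonical bundle $\mathcal K$.

\begin{claim}\label{claim-m}
There is an integer $m\ge1$, depending only on $\Sigma$, such that
$\mathcal K^m$ has a parallel unit section on each of these limits $\R\times N$.
\end{claim}

\begin{proof}
The field $\pa_r$ is parallel, so $(\R/\mathbb Z)\times N$ is a compact
Ricci-flat K\"ahler manifold. By the decomposition theorem \cite{Be}, its
universal cover is a product $\C^k\times Y$, where $Y$ is compact and simply
connected, has a finite isometry group, and carries a parallel holomorphic
volume form $\Omega_Y$. The deck transformations preserve the product structure
and act on $\C^k$ through a crystallographic group.

Each deck transformation multiplies $dz^1\wedge\dots\wedge dz^k\wedge\Omega_Y$
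by a product of roots of unity. One factor is an eigenvalue of its action on
$H^*(Y,\mathbb Q)$. The other $k$ are eigenvalues of its linear part on $\C^k$,
which preserves a lattice of rank $2k\le2n$. Since $Y$ is homotopy equivalent to
the universal cover of $\Sigma$, the degrees of these roots of unity over
$\mathbb Q$ are bounded in terms of $\Sigma$. So are their orders, and the claim
follows.
\end{proof}

We now finish the proof of the theorem. Let
$\mathcal T_j=[a_1+j,a_1+j+2]\times\Sigma$. By Lemma \ref{lem-neck} and Claim
\ref{claim-m}, for large $j$ the bundle $\mathcal K^m$ has a smooth unit section
$\sigma_j$ over $\mathcal T_j$, with $\sup|\D\sigma_j|\to0$ as $j\to\infty$.

The overlaps $\mathcal T_j\cap\mathcal T_{j+1}$ are connected and have bounded
intrinsic diameter. Hence, for $j\ge j_0$, we may multiply the sections
successively by constants so that on each overlap
$$\sigma_{j+1}=e^{i\theta_j}\sigma_j,\qquad|\theta_j|+|\D\theta_j|\le1 .$$
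Let $\beta:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$.
The sections $\exp\big(i\,\beta(s-a_1-j-1)\,\theta_j\big)\,\sigma_j$ on the
overlaps fit together. They define a unit section $\sigma$ of $\mathcal K^m$
over $[a_2,\infty)\times\Sigma$, for some $a_2$, with $|\D\sigma|\le C$.

Writing the curvature of $\mathcal K^m$ in this trivialization, we get
$\Ric=d\gamma$ there, with a bounded real $1$-form $\gamma$. Stokes' theorem
gives, for every $a>a_2$,
$$(n-1)!\int_{[a_2,a]\times\Sigma}R
=\int_{\{a\}\times\Sigma}\gamma\wedge\omega^{n-1}
-\int_{\{a_2\}\times\Sigma}\gamma\wedge\omega^{n-1}\le C .$$
Thus $\int_UR<\infty$ for each of the finitely many ends. This proves
\eqref{eqn-ftc}, and Theorem \ref{thm-ancient} applies. \qed

\section{Proof of Corollary \ref{cor-gap}}\label{sec-cor}

A complete steady gradient soliton is eternal, so (c) implies (b). Theorem
\ref{thm-eternal} shows that (b) implies (a). Assume (a), and let $f$ be the
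potential given by Theorem \ref{thm-ancient}. It remains to prove the volume
bound and the finiteness of the width.

The solution is not Ricci-flat, so $R>0$ by the strong maximum principle. The
soliton equation gives the standard identities
$$R+|\pa f|^2=H,\qquad
\mathcal LR:=\Delta R+\re\langle\pa f,\pa R\rangle=-|\Ric|^2,$$
where $H>0$ is a constant. For $\delta>0$ the function $v=R/(R+\delta)$ is
integrable. It satisfies $\mathcal Lv\le0$, because it is a concave increasing
function of $R$.

Let $\chi\ge0$ be continuous with compact support, and set
$$\Xi(a)=\int_a^\infty\chi,\qquad\theta(a)=\int_0^\infty e^{-b}\,\Xi(a+b)\,db .$$
Then $\theta\ge0$ is bounded with its first two derivatives, and
$\theta'-\theta=-\Xi$. Since $\Delta f=R$, the formal adjoint of $\mathcal L$
satisfies
$$\mathcal L^*\theta(f)=(\theta'-\theta)\,R+(\theta''-\theta')\,|\pa f|^2
=\chi(f)\,|\pa f|^2-\Xi(f)\,R .$$
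We have $\int v\,\mathcal L^*(\psi_j\,\theta(f))\le0$. The terms containing
derivatives of $\psi_j$ disappear as $j\to\infty$, because $v\in L^1$. Hence
$$\int v\,\chi(f)\,|\pa f|^2\le\int v\,\Xi(f)\,R\le\Phi\int_\R\chi .$$
Letting $\delta\to0$, we see that $f$ has flux at most $\Phi$. Consequently
$$H\;\vol\{a\le f\le b\}=\int_{\{a\le f\le b\}}\big(R+|\pa f|^2\big)
\le\Phi\,(1+b-a).$$
Since $f$ is Lipschitz, this gives $\vol\,B(x,r)\le C\,r$ for $r\ge1$. Since
unit balls have volume bounded from below, it also shows that $|f|$ is proper.

Finally, $R$ is integrable and Lipschitz, and the injectivity radius is
positive, so $R\to0$ at infinity. Thus $|\pa f|^2\ge H/2$ wherever $|f|$ is
large. The flux bound and the coarea formula then bound $\area\{f=a\}$ uniformly
for large $|a|$. The choice $F=\sqrt{1+f^2}$ gives $w(g(0))<\infty$. \qed

\end{document}
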